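\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Co}{Corollary}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\fim}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{A necessary and sufficient condition for positive solutions of a Schr\"odinger--Kirchhoff type problem with periodic potential of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the periodic potentials $V$ for which the problem
$$
-\var^{2}M\Big(\frac1\var\int_{\R^3}|\nabla u|^2\Big)\Delta u+V(x)u=f(u),\qquad u>0,\qquad u\in H^1(\R^3)
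$$
is solvable. Let $M$ be any positive, continuous and unbounded function with $M(t)=o(t^2)$, and let $f$ be of power type, with exponents between $7/3$ and $5$. For every $\var>0$, a solution exists if and only if the mean value of $V$ is positive. This includes the strongly indefinite case, and $M$ need not be monotone. If $V$ changes sign, our solutions spread out as $\var\to0$ instead of concentrating. The main step shows that suitably chosen mountain pass sequences cannot split, whatever the shape of $M$.
\end{abstract}

\section{Introduction}

The subject of this paper is the solvability, for each fixed $\var>0$, of the problem
$$
\left\{\begin{array}{l}
-\var^{2}M\Big(\displaystyle\frac1\var\int_{\R^3}|\nabla u|^2\Big)\Delta u+V(x)u=f(u)\ \mbox{ in }\R^3,\\[2mm]
u>0,\quad u\in H^1(\R^3),
\end{array}\right.\leqno{(P_\var)}
$$
where $V$ is periodic and may change sign. We also treat the variant studied by Figueiredo and Santos J\'unior \cite{FS},
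$$
\left\{\begin{array}{l}
M\Big(\displaystyle\frac1\var\int_{\R^3}|\nabla u|^2+\frac1{\var^3}\int_{\R^3}Vu^2\Big)\big[-\var^2\Delta u+V(x)u\big]=f(u)\ \mbox{ in }\R^3,\\[2mm]
u>0,\quad u\in H^1(\R^3).
\end{array}\right.\leqno{(P'_\var)}
$$
Two classical models meet in these problems.

\medskip
$a)$ The coefficient $M(t)=a+bt$ comes from Kirchhoff's string, whose tension depends on its total elongation. It causes a basic difficulty. If part of a Palais--Smale sequence escapes to infinity, then the weak limit solves the equation with the wrong coefficient.

\medskip
$b)$ For $M\equiv1$ we obtain the stationary nonlinear Schr\"odinger equation. With $V$ periodic, it has a positive solution when the spectrum of $-\var^2\Delta+V$ is positive \cite{CZR}, and only then. If $0$ lies in a spectral gap, linking arguments give solutions \cite{KS}, and these change sign. The linking arguments do not carry over directly to $(P_\var)$, since the quartic term $\frac b4(\int|\nabla u|^2)^2$ is positive on the infinite dimensional negative space.

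\medskip
We use the following hypotheses on $M$.
\begin{description}
\item[$(M_1)$] $M:[0,\infty)\to(0,\infty)$ is continuous.
\item[$(M_2)$] $M(t)/t^2\to0$ as $t\to\infty$.
\item[$(M_3)$] $\displaystyle\limsup_{t\to\infty}M(t)=\sup M=:M_\infty\in(0,\infty]$.
\end{description}
Condition $(M_3)$ is automatic if $M$ is unbounded or nondecreasing. The only hypothesis on the potential is
\begin{description}
\item[$(V_1)$] $V\in L^\infty(\R^3)$ is $1$-periodic in each variable.
\end{description}
The function $f\in C^1(\R)$ is zero on $(-\infty,0]$, and we consider the conditions
\begin{description}
\item[$(f_1)$] there are $1<p\le q<5$ with $0<pf(t)\le tf'(t)\le qf(t)$ for all $t>0$;
\item[$(f_2)$] $f(t)/t^{7/3}\to0$ as $t\to0^+$.
\end{description}
Put
$$
\Lambda(m)=\inf\operatorname{spec}(-m\Delta+V)\quad(0<m<\infty),\qquad\Lambda(\infty)=\overline V:=\int_{[0,1]^3}V .
$$
A solution $u$ of $(P_\var)$ solves the local problem
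$$
-m\Delta u+V(x)u=f(u),\qquad u>0,\qquad u\in H^1(\R^3),\leqno{(L_m)}
$$
with $m=\var^2M(\var^{-1}\int|\nabla u|^2)$. By the \emph{index} of $u$ we mean its Morse index for the local problem. This is the largest dimension of a subspace of $H^1(\R^3)$ on which $\int m|\nabla z|^2+(V-f'(u))z^2$ is negative definite.

Our main result is the following.

\begin{Th}\label{T1}
Assume $(M_1)$--$(M_3)$, $(V_1)$ and $(f_1)$--$(f_2)$, and let $\var>0$. Then $(P_\var)$ has a solution if and only if $\Lambda(\var^2M_\infty)>0$. In that case it has one of index at most two. In particular, if $M$ is unbounded, then $(P_\var)$ has a solution if and only if
$$
\int_{[0,1]^3}V>0 .
$$
\end{Th}

For example, the equation
$$
-\Big(a+b\int_{\R^3}|\nabla u|^2\Big)\Delta u+\Big(\omega+A\sum_{i=1}^3\cos2\pi x_i\Big)u=u^3
$$
has a positive solution in $H^1(\R^3)$ exactly when $\omega>0$, whatever $a,b>0$ and $A\in\R$ are. It does not matter whether $0$ lies below the spectrum of $-a\Delta+V$, in a gap, or inside a band. Positive combinations of powers $t^r$ with $7/3<r<5$ satisfy $(f_1)$--$(f_2)$, and $M(t)=1+t\sin^2t$ satisfies $(M_1)$--$(M_3)$.

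For positive potentials we need fewer hypotheses, and both operators are covered.

\begin{Th}\label{T2}
Assume $(M_1)$, $(V_1)$, $(f_1)$ and $\operatorname{ess\,inf}V>0$, and let $\var>0$.
\begin{description}
\item[$(a)$] If $\displaystyle\liminf_{t\to\infty}M(t)/t^2=0$, then $(P_\var)$ has a solution.
\item[$(b)$] If $\displaystyle\liminf_{t\to\infty}\sqrt t\,M(t)/f(\sqrt t)=0$, then $(P'_\var)$ has a solution.
\end{description}
\end{Th}

These growth conditions cannot be weakened (Remark \ref{R1}). The last theorem describes the limit $\var\to0$ for a potential that changes sign. It also shows that the exponent $7/3$ in $(f_2)$ is sharp for solutions of index at most two.

\begin{Th}\label{T3}
Assume $(M_1)$--$(M_2)$, $(V_1)$, $(f_1)$ and $\operatorname{ess\,inf}V<0<\overline V$. Let $m_*>0$ be the zero of $\Lambda$.
\begin{description}
\item[$(a)$] If $u_\var$ are solutions of $(P_\var)$ of index at most two and $\var\to0$, then $u_\var$ is bounded in $C^1(\R^3)$, and
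$$
\var^2M\Big(\frac1\var\int_{\R^3}|\nabla u_\var|^2\Big)\to m_*,\qquad\int_{\R^3}u_\var^2\to\infty .
$$
\item[$(b)$] If $f(t)=(t^+)^p$ with $1<p\le7/3$, then there are no such solutions for small $\var$.
\end{description}
\end{Th}

Thus the nonlocal coefficient adjusts itself so that $0$ lies just below the first band.

\medskip
Much of the previous work concerns small $\var$ and positive potentials. He and Zou \cite{HZ} proved multiplicity and concentration for affine $M$. In \cite{FS} this was done for $(P'_\var)$ near a local well of $V$. There $M$ is increasing, $(M(t)-\vartheta)/t$ is nonincreasing for a suitable $\vartheta>0$, and $f(t)/t^3$ is nondecreasing. Figueiredo, Ikoma and Santos J\'unior \cite{FIS} allowed Berestycki--Lions nonlinearities, and Deng, Shuai and Zhong \cite{DSZ} weakened the hypotheses on $M$, again for small $\var$.

Without a small parameter, the periodic problem was studied by Alves and Figueiredo \cite{AF} and by Zhang and Zhang \cite{ZZ}. They take $V$ positive and impose monotonicity conditions that make the Nehari manifold available. Li and Ye \cite{LY} reached subcubic powers for potential wells under a condition on $x\cdot\nabla V$. Chen and Liu \cite{CL} treated indefinite potentials with a finite dimensional negative space.

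Our results go beyond these works in two ways.

$1$ - The potential may have any sign, and the condition on it is necessary as well as sufficient. We know of no earlier result giving positive solutions for a strongly indefinite periodic Kirchhoff problem.

$2$ - No monotonicity is required of $M$, $M(t)/t$ or $f(t)/t^3$. We therefore cannot exclude splitting in the usual way, by comparing energies with a ground state level. We argue by connectedness instead. If a sequence splits, its two pieces lie on opposite sides of the mountain pass. A lattice translation makes them overlap, and this gives a lower pass. These deformations keep the argument of $M$ fixed.

We do not prove multiplicity. We also leave open whether solutions of higher index exist in the situation of Theorem \ref{T3}$(b)$.

The proofs use several known ideas. These are the dual sets of Ghoussoub and Preiss \cite{GP}, Hofer's bound for the index at a mountain pass \cite{Ho}, and the convexity of $\rho\mapsto\int|\nabla\sqrt\rho|^2$ \cite{LL}. The a priori estimates in terms of the index follow ideas of Bahri and Lions \cite{BL} and Farina \cite{Fa}. The exponent $7/3=1+4/3$ is familiar from bifurcation at a band edge \cite{HKS}.

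In Section 2 we solve an auxiliary problem with a truncated Kirchhoff function. In Section 3 we estimate solutions of the local problem from below and from above. In Section 4 these estimates remove the truncation.

\section{The auxiliary problem}

We write $\|\cdot\|$ for the norm of $H^1=H^1(\R^3)$ and $|\cdot|_s$ for that of $L^s(\R^3)$. Let $F(t)=\int_0^tf$. By $(f_1)$, the function $f(t)/t^p$ is nondecreasing, $f(t)/t^q$ is nonincreasing, and
\begin{equation}\label{AR}
(p+1)F(t)\le tf(t)\le(q+1)F(t).
\end{equation}

To treat both operators at once, let $Z\ge0$ and $W$ be bounded periodic functions with the same period. Its value plays no role, and we take it to be $1$. Put
$$
\Q(u)=\int|\nabla u|^2+Zu^2,\qquad\Phi(u)=\frac12\int Wu^2-\int F(u).
$$
Let $K:[0,\infty)\to[m_0,\infty)$ be continuous and constant for large $t$, where $m_0>0$. We assume that, for some $c>0$,
\begin{equation}\label{coer}
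m_0\Q(u)+\int Wu^2\ge c\|u\|^2\qquad\mbox{for all }u\in H^1 .
\end{equation}
The auxiliary problem is
$$
K(\Q(u))(-\Delta u+Zu)+Wu=f(u),\qquad u>0,\qquad u\in H^1 .\leqno{(P_A)}
$$
Its energy is the $C^1$ functional
$$
I(u)=\frac12\widehat K(\Q(u))+\Phi(u),\qquad\widehat K(t)=\int_0^tK ,
$$
which is invariant under translations by $\Z^3$. As before, the index of a solution is computed with the coefficient $K(\Q(u))$ frozen.

Since $f'$ is continuous and $f'(t)=o(t^4)$ at infinity, for each $\eta>0$ we have
$$
|f'(s)-f'(t)|\le\eta(1+s^4+t^4)+C_\eta|s-t| .
$$
Hence $\Phi$ is of class $C^2$, and $\Phi,\Phi',\Phi'',I,I'$ are bounded and uniformly continuous on bounded sets.

By (\ref{AR}) and (\ref{coer}), $I$ has a positive lower bound on a small sphere about $0$, and $I(e)<0$ for some $e$ outside that sphere. Let $d>0$ be the mountain pass level of the paths from $0$ to $e$. Define
$$
\A=\mbox{the path component of }\{I<d\}\mbox{ containing }0,\qquad\B=\{I<d\}\setminus\A .
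$$
Both sets are open, and $e\in\B$. Translations fix $0$, so \emph{both sets are invariant under $\Z^3$}. We say that two points are \emph{on the same side} if both belong to $\A$ or both belong to $\B$.

\begin{Le}\label{L1}
There is a bounded sequence $u_n\ge0$ with $I(u_n)\to d$, $I'(u_n)\to0$ and
\begin{equation}\label{equi}
\dist(u_n,\A)-\dist(u_n,\B)\to0 .
\end{equation}
\end{Le}

\Proof We use the following theorem from \cite{GP}. If a closed set $\Sigma\subset\{I\ge d\}$ separates $0$ from $e$, then there is a Palais--Smale sequence at level $d$ whose distance to $\Sigma$ tends to zero. The set
$$
\Sigma=\{u:\dist(u,\A)=\dist(u,\B)\}
$$
is closed and separates $0$ from $e$. It misses $\A\cup\B$, because these sets are open and disjoint. This gives a Palais--Smale sequence satisfying (\ref{equi}).

Let $K_\infty\ge m_0$ be the final value of $K$. The functions $\widehat K(t)-K_\infty t$ and $K(t)t-K_\infty t$ are bounded. So (\ref{AR}) and (\ref{coer}) give
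$$
I(u_n)-\frac1{p+1}I'(u_n)u_n\ge\Big(\frac12-\frac1{p+1}\Big)c\|u_n\|^2-C,
$$
and the sequence is bounded. Testing with $u_n^-$ shows that $\|u_n^-\|\to0$, so we may replace $u_n$ by $u_n^+$. \fim

From now on we pass to subsequences freely.

\begin{Le}\label{L2}
After translations by $\Z^3$, either $u_n$ converges in $H^1$, or
$$
u_n=\sqrt{\theta_0}\,v_n+\sqrt{1-\theta_0}\,w_n+o(1)\quad\mbox{in }H^1,
$$
where $\theta_0\in(0,1)$ and the bounded sequences $v_n,w_n\ge0$ have the following properties.
\begin{description}
\item[$(i)$] Their supports are compact and at distance at least $1$ from each other.
\item[$(ii)$] $\Q(v_n)=\Q(w_n)=\tau$, where $\tau=\lim\Q(u_n)>0$.
\item[$(iii)$] There are $y_n\in\Z^3$ such that $v_n$ and $w_n(\cdot+y_n)$ converge almost everywhere to positive functions.
\end{description}
\end{Le}

\Proof Let $\tau=\lim\Q(u_n)$ and $m=K(\tau)$. Every weak limit of lattice translates of $u_n$ is a nonnegative solution of
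\begin{equation}\label{frozen}
m(-\Delta u+Zu)+Wu=f(u).
\end{equation}
By the strong maximum principle, it is zero or positive.

Recall Lions' lemma \cite[Lemma 1.21]{W}: if $r_n$ is bounded in $H^1$ and $\sup_y\int_{B_1(y)}r_n^2\to0$, then $r_n\to0$ in $L^s$ for $2<s<6$. If this applied to $u_n$, then $I'(u_n)u_n\to0$ and (\ref{coer}) would give $u_n\to0$, contrary to $d>0$. So, after translations, $u_n\rightharpoonup u>0$. Testing with $\zeta(u_n-u)$, where $\zeta$ is a cut-off function, shows that $u_n\to u$ in $H^1_{loc}$.

Suppose that $r_n=u_n-u$ does not tend to zero in $H^1$. We have
$$
m\Q(r_n)+\int Wr_n^2=\int(f(u_n)-f(u))r_n+o(1).
$$
So Lions' lemma gives $y_n\in\Z^3$ with $|y_n|\to\infty$ and $r_n(\cdot+y_n)\rightharpoonup w\ne0$. The function $w$ is also the weak limit of $u_n(\cdot+y_n)$, hence $w>0$.

Choose $R_n\to\infty$ so slowly that $\|r_n\|_{H^1(B_{R_n+3})}\to0$. Cut $u_n$ off in the annulus $B_{R_n+3}\setminus B_{R_n}$, and also sufficiently far out. This gives $u_n=v_n'+w_n'+o(1)$, where $v_n',w_n'\ge0$ satisfy $(i)$, $v_n'\to u$ and $w_n'-r_n\to0$. Then $\Q(v_n')\to\Q(u)>0$ and $\Q(w_n')\to\tau-\Q(u)\ge\Q(w)>0$. Put $\theta_0=\Q(u)/\tau$, and multiply $v_n'$ and $w_n'$ by positive constants so that $(ii)$ holds. \fim

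The next result is the main step of the paper.

\begin{Prop}\label{P1}
The second alternative of Lemma \ref{L2} does not occur.
\end{Prop}

\Proof Suppose that it does. All statements below are for large $n$.

\emph{Step 1: transfer between the two pieces.} For $\theta\in[0,1]$ let
$$
\gamma_n(\theta)=\sqrt\theta\,v_n+\sqrt{1-\theta}\,w_n,\qquad g_n(\theta)=I(\gamma_n(\theta)).
$$
By $(i)$ and $(ii)$, we have $\Q(\gamma_n(\theta))=\tau$, and
$$
g_n(\theta)=\frac12\widehat K(\tau)+\frac12\int W\big(\theta v_n^2+(1-\theta)w_n^2\big)-\int F(\sqrt\theta\,v_n)-\int F(\sqrt{1-\theta}\,w_n).
$$
For $v\ge0$ and $s=\sqrt\theta\,v$, hypothesis $(f_1)$ gives
$$
\frac{d^2}{d\theta^2}F(\sqrt\theta\,v)=\frac{s^2f'(s)-sf(s)}{4\theta^2}\ge\frac{p-1}{4\theta^2}\,sf(s).
$$
So $g_n$ is concave. Fix an interval $J=[\theta_0-\delta,\theta_0+\delta]\subset(0,1)$. By $(iii)$ and Fatou's lemma, there is $\kappa>0$ with $g_n''\le-\kappa$ on $J$. Moreover $g_n(\theta_0)\to d$ and $g_n'(\theta_0)\to0$, because $\gamma_n(\theta_0)-u_n\to0$. Thus
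\begin{equation}\label{par}
g_n(\theta)\le d-\frac\kappa2(\theta-\theta_0)^2+o(1)\quad\mbox{on }J .
\end{equation}
By concavity, there is $\eta>0$ such that
\begin{equation}\label{low}
g_n(\theta)\le d-\eta\quad\mbox{whenever }|\theta-\theta_0|\ge\delta .
\end{equation}

\emph{Step 2: $v_n$ and $w_n$ are on opposite sides.} By (\ref{par}), the distance from $u_n$ to $\A\cup\B$ tends to zero. By (\ref{equi}), its distances to $\A$ and to $\B$ then both tend to zero. It is therefore enough to prove the following claim: if $a_n-u_n\to0$ and $I(a_n)<d$, then $a_n$ can be joined in $\{I<d\}$ to $v_n$ or to $w_n$.

Let $\chi_n:\R^3\to[0,1]$ be $1$-Lipschitz, equal to $1$ on the support of $v_n$ and to $0$ on that of $w_n$. For $\theta\in J$ put
$$
\mu_n(\theta)=\chi_n\sqrt{\frac\theta{\theta_0}}+(1-\chi_n)\sqrt{\frac{1-\theta}{1-\theta_0}},\qquad
\alpha_n(\theta)=\sqrt{\frac{\Q(a_n)}{\Q(\mu_n(\theta)a_n)}}\;\mu_n(\theta)a_n .
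$$
Since $\mu_n(\theta)\gamma_n(\theta_0)=\gamma_n(\theta)$, we have $\mu_na_n-\gamma_n\to0$ in $C^2(J;H^1)$. Hence $\Q(\mu_na_n)\to\tau$ in $C^2(J)$, and $\alpha_n-\gamma_n\to0$ in $C^2(J;H^1)$.

The form $\Q$ is constant along $\alpha_n$. So $I\circ\alpha_n$ differs from $\Phi\circ\alpha_n$ by a constant, and $I\circ\alpha_n-g_n\to0$ in $C^2(J)$. In particular $I\circ\alpha_n$ is concave on $J$. It is therefore nonincreasing as $\theta$ moves from $\theta_0$ to one of the two endpoints of $J$, say $\theta_1$. This joins $a_n=\alpha_n(\theta_0)$ to $\alpha_n(\theta_1)$ in $\{I<d\}$.

By (\ref{low}), the segment from $\alpha_n(\theta_1)$ to $\gamma_n(\theta_1)$, whose length tends to zero, lies in $\{I<d\}$. So does the part of $\gamma_n$ beyond $\theta_1$, which ends at $v_n$ or at $w_n$. This proves the claim.

\emph{Step 3: $v_n$ and $w_n$ are on the same side.} The translate $\widetilde w_n=w_n(\cdot+y_n)$ is on the same side as $w_n$. Consider the continuous path in $H^1$
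$$
h_n(\theta)=\sqrt{\theta v_n^2+(1-\theta)\widetilde w_n^2},\qquad\theta\in[0,1].
$$
By the Cauchy--Schwarz inequality, $|\nabla h_n|^2\le\theta|\nabla v_n|^2+(1-\theta)|\nabla\widetilde w_n|^2$. So $\Q(h_n(\theta))\le\tau$, with equality at both endpoints.

We restore the value $\tau$ by adding a narrow bump. Let $\zeta_n$ be smooth, with $\Q(\zeta_n)=1$, and supported in a ball of radius $1/n$ that misses the supports of $v_n$ and $\widetilde w_n$. By Poincar\'e's inequality, $|\zeta_n|_2\to0$. The path
$$
\beta_n(\theta)=h_n(\theta)+\sqrt{\tau-\Q(h_n(\theta))}\;\zeta_n
$$
joins $\widetilde w_n$ to $v_n$, and $\Q(\beta_n(\theta))=\tau$. Put $D(s,t)=F(\sqrt{s^2+t^2})-F(s)-F(t)$. Since $W$ is periodic and $F\ge0$, we have, uniformly in $\theta$,
$$
I(\beta_n(\theta))\le g_n(\theta)-\int D\big(\sqrt\theta\,v_n,\sqrt{1-\theta}\,\widetilde w_n\big)+o(1).
$$
The function $f(t)/t$ is strictly increasing. So on $[0,\infty)^2$ the function $D$ is nonnegative and nondecreasing in each variable, and it is positive when $s,t>0$. By $(iii)$ and Fatou's lemma, the last integral has a positive lower bound independent of $n$ and of $\theta\in J$. Using (\ref{par}) on $J$ and (\ref{low}) elsewhere, we see that $\beta_n$ lies in $\{I<d\}$.

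Steps 2 and 3 contradict each other. \fim

\begin{Th}\label{TA}
Problem $(P_A)$ has a solution of index at most two.
\end{Th}

\Proof By Proposition \ref{P1}, $u_n\to u$, where $u$ solves $(P_A)$, $I(u)=d$ and
\begin{equation}\label{eq}
\dist(u,\A)=\dist(u,\B).
\end{equation}
Let $m=K(\Q(u))$ and $E=\frac m2\Q+\Phi$, so that $E'(u)=0$. Suppose that $E''(u)$ is negative definite on a space of dimension three. This space contains a plane $Y$ that is $\Q$-orthogonal to $u$. For $a$ near $u$ and small $z\in Y$, put
$$
a(z)=\sqrt{\frac{\Q(a)}{\Q(a+z)}}\,(a+z),\qquad G_a(z)=I(a(z))=\frac12\widehat K(\Q(a))+\Phi(a(z)).
$$
The function $G_a$ is of class $C^2$, and it depends continuously on $a$ in the $C^2$ norm. For $a=u$ we have $u(z)=u+z+O(\|z\|^2)$, and $G_u(z)-E(u(z))$ is constant. So $G_u'(0)=0$ and $G_u''(0)=E''(u)|_Y$.

Hence there is $r>0$ with two properties. The function $G_a$ is concave on $\{\|z\|\le r\}$ for all $a$ near $u$, and the connected compact set $S=\{u(z):\|z\|=r\}$ lies in $\{I<d\}$. Also $G_u(z)<d$ for small $z\ne0$. By (\ref{eq}), $u$ therefore belongs to the closures of both $\A$ and $\B$.

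Let $a$ be close to $u$, with $I(a)<d$. Choose $z$ with $\|z\|=r$ and $G_a'(0)z\le0$. By concavity, the path $a(sz)$, $0\le s\le1$, lies in $\{I<d\}$. So does the short segment from $a(z)$ to $u(z)$. Thus every such $a$ is on the same side as $S$, which is a contradiction. \fim

\section{Estimates for solutions of the auxiliary problem}

\subsection{The local problem near the band edge}

We recall some standard facts. The number $\Lambda(m)$ is the first eigenvalue of $-m\Delta+V$ on the torus $\R^3/\Z^3$. Its normalized positive eigenfunction $\psi=\psi_m$ is of class $C^1$. By Harnack's inequality, $\psi$ and $1/\psi$ are bounded, uniformly for $m$ in compact subsets of $(0,\infty)$. For $z\in H^1$,
\begin{equation}\label{gs}
\int m|\nabla(\psi z)|^2+V\psi^2z^2=\int m\psi^2|\nabla z|^2+\Lambda(m)\psi^2z^2 .
\end{equation}
The Rayleigh quotient shows that $\Lambda$ is concave and nondecreasing. It tends to $\operatorname{ess\,inf}V$ as $m\to0$ and, by Poincar\'e's inequality, to $\overline V$ as $m\to\infty$.

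If $u$ solves $(L_m)$, then $z=u/\psi$ solves
\begin{equation}\label{z}
-\operatorname{div}(m\psi^2\nabla z)+\Lambda(m)\psi^2z=\psi f(\psi z).
\end{equation}

\begin{Le}\label{L3}
If $(L_m)$ has a solution, then $\Lambda(m)>0$.
\end{Le}

\Proof Otherwise $z$ is a positive supersolution for the uniformly elliptic operator $-\operatorname{div}(\psi^2\nabla\cdot)$. The fundamental solution of such an operator in $\R^3$ lies between two positive multiples of $1/|x|$ \cite{LSW}. By the maximum principle, $z\ge c/|x|$ for $|x|\ge1$. This contradicts $z\in L^2$. \fim

\begin{Le}\label{L4}
Assume $(f_1)$--$(f_2)$. Let $m_*>0$ satisfy $\Lambda(m_*)=0$, and let $u_n$ solve $(L_{m_n})$ with $m_n\to m_*$. Then $|\nabla u_n|_2\to\infty$.
\end{Le}

\Proof Suppose that $|\nabla u_n|_2$ is bounded along a subsequence. By Lemma \ref{L3}, we can fix $m'$ with $\Lambda(m')>0$. The equation and Sobolev's inequality give, for each $\eta>0$,
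$$
\Lambda(m')|u_n|_2^2\le\int m'|\nabla u_n|^2+Vu_n^2\le C+\int f(u_n)u_n\le\eta|u_n|_2^2+C_\eta .
$$
So $u_n$ is bounded in $H^1$. Put $z_n=u_n/\psi_{m_n}$. By $(f_1)$--$(f_2)$, we have $tf(t)\le\eta t^{10/3}+C_\eta t^6$. Hence (\ref{gs}), the inequality $\Lambda(m_n)>0$ and the Gagliardo--Nirenberg inequality give
$$
|\nabla z_n|_2^2\le C\int f(u_n)u_n\le C\eta|z_n|_2^{4/3}|\nabla z_n|_2^2+C_\eta|\nabla z_n|_2^6 .
$$
Taking $\eta$ small, we see that $|\nabla z_n|_2$ is bounded away from zero, and so is $\int f(u_n)u_n$. By Lions' lemma, lattice translates of $u_n$ have a nonzero weak limit. This limit solves $(L_{m_*})$, contrary to Lemma \ref{L3}. \fim

\subsection{Bounds for solutions of index at most two}

The next result requires no periodicity or regularity of the potential.

\begin{Prop}\label{P2}
Let $h$ satisfy $(f_1)$ and $h(1)=1$, and let $|W|\le C_0$. Let $u\in H^1$ be a positive solution of $-\Delta u+Wu=h(u)$ of index at most two.
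\begin{description}
\item[$(a)$] We have $\|u\|_{C^1(\R^3)}\le C(p,q,C_0)$.
\item[$(b)$] If $\inf\operatorname{spec}(-\Delta+W)\ge c_0>0$, then $\|u\|\le C(p,q,C_0,c_0)$.
\end{description}
\end{Prop}

\Proof Note that $\min\{t^p,t^q\}\le h(t)\le\max\{t^p,t^q\}$. In particular, for each $\eta>0$,
\begin{equation}\label{sup}
t^2\le\eta\,th(t)+C_\eta\qquad(t\ge0).
\end{equation}
Call $u$ \emph{stable} in an open set if the linearized form is nonnegative on functions with compact support in that set. Among any three disjoint open sets there is one in which $u$ is stable.

Testing the equation with $u\varphi^2$ gives
\begin{equation}\label{test}
\int|\nabla(u\varphi)|^2+Wu^2\varphi^2=\int h(u)u\varphi^2+u^2|\nabla\varphi|^2 .
\end{equation}
If $u$ is stable near the support of $\varphi$, then the left side is at least $p\int h(u)u\varphi^2$. Hence
$$
(p-1)\int h(u)u\varphi^2\le\int u^2|\nabla\varphi|^2 .
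$$
Take $\varphi=\zeta^l$, where $l=\frac{p+1}{p-1}$, $0\le\zeta\le1$ and $|\nabla\zeta|\le\beta$. Apply Young's inequality with exponent $\frac{p+1}2$ where $u\ge1$, and with exponent $\frac{q+1}2$ where $u<1$. Since $(l-1)(s+1)\ge2l$ for $s\ge p$, we obtain
\begin{equation}\label{stab}
\int h(u)u\varphi^2+u^2|\nabla\varphi|^2\le C\Big(\beta^{\frac{2(p+1)}{p-1}}+\beta^{\frac{2(q+1)}{q-1}}\Big)\,|\operatorname{supp}\zeta| .
\end{equation}
Both exponents exceed $3$, because $p,q<5$.

$(a)$ Take any point as the origin. For some $j\in\{1,2,3\}$, the solution is stable in $\{3j-2<|x|<3j+1\}$. Put $B=B_{3j-1}$. By (\ref{sup})--(\ref{stab}),
$$
\int_{B_{3j}\setminus B}|\nabla u|^2+u^2+h(u)u\le C .
$$
Let $\xi$ be a cut-off function supported in $B_{3j}$ and equal to $1$ on $B$, and let $H(t)=\int_0^th$. Testing the equation with $\xi u$ and with $\xi\,x\cdot\nabla u$ gives
\begin{align*}
\int_B|\nabla u|^2&=\int_Bh(u)u-\int_BWu^2+O(1),\\
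\frac12\int_B|\nabla u|^2&=3\int_BH(u)+\int_BWu\,x\cdot\nabla u+O(1).
\end{align*}
Since $th(t)\le(q+1)H(t)$, it follows that
$$
\Big(\frac3{q+1}-\frac12\Big)\int_Bh(u)u\le C+C\int_B\big(u^2+u|\nabla u|\big).
$$
The coefficient on the left is positive. Young's inequality, the first identity and (\ref{sup}) now bound $u$ in $H^1(B)$. As $q<5$, the usual elliptic bootstrap bounds $u$ in $C^1(B_1)$.

$(b)$ Choose $\delta=\delta(p,c_0)>0$ with $h(t)\le c_0t/2$ on $[0,\delta]$. If $u(x)>\delta$, then $(a)$ gives $\int_{B_1(x)}h(u)u\ge c>0$. On the other hand, if $u$ is stable in $B_{2R}(x)$, then (\ref{stab}) with $\beta=2/R$ bounds this integral by a negative power of $R$, times a constant.

So there is $R=R(p,q,C_0,c_0)$ such that $u$ is not stable in $B_{2R}(x)$ whenever $u(x)>\delta$. No three of these balls are pairwise disjoint. Hence $\{u>\delta\}$ is covered by two balls of radius $4R$. By $(a)$,
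$$
c_0|u|_2^2\le\int|\nabla u|^2+Wu^2=\int h(u)u\le\frac{c_0}2|u|_2^2+C .
$$
This bounds $|u|_2$, and then $|\nabla u|_2$. \fim

\begin{Co}\label{C1}
Assume $(V_1)$ and $(f_1)$, and let $u$ be a solution of $(L_m)$ of index at most two. Then $|u|_\infty+\sqrt m\,|\nabla u|_\infty\le C$. If $\Lambda(m)\ge c_0>0$, then also
$$
|\nabla u|_2^2\le C_1\sqrt m .
$$
Here $C$ depends only on $V$ and $f$, and $C_1$ only on $V$, $f$ and $c_0$.
\end{Co}

\Proof Let $A>0$ satisfy $f(A)=A$. Apply Proposition \ref{P2} to $u(\sqrt m\,x)/A$, with $W(x)=V(\sqrt m\,x)$ and $h(t)=f(At)/A$. \fim

\section{Proofs of the theorems}

Problem $(P_\var)$ is problem $(P_1)$ with $M(t)$ replaced by $\var^2M(t/\var)$. This replacement preserves the hypotheses on $M$ in Theorems \ref{T1} and \ref{T2}$(a)$. In their proofs we therefore take $\var=1$.

\subsection{Proof of Theorem \ref{T1}}

A solution of $(P_1)$ solves $(L_m)$ for some $m\le M_\infty$. So $\Lambda(M_\infty)\ge\Lambda(m)>0$ by Lemma \ref{L3}.

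Conversely, suppose that $\Lambda(M_\infty)>0$. Fix $m_1<M_\infty$ with $c_0:=\Lambda(m_1)>0$, and let $C_1$ be given by Corollary \ref{C1}. By $(M_2)$ and $(M_3)$, there is $t_1$ with
\begin{equation}\label{t1}
M(t_1)>m_1,\qquad t_1>C_1\sqrt{M(t_1)} .
\end{equation}
We choose $m_0$ as follows.
\begin{itemize}
\item If $\Lambda>0$ on $(0,\infty)$, let $m_0=\min_{[0,t_1]}M$.
\item Otherwise $\Lambda$ has a largest zero $m_*\in(0,m_1)$. By Lemma \ref{L4}, we can choose $m_0\in(m_*,m_1)$ such that every solution of $(L_{m_0})$ satisfies $|\nabla u|_2^2>t_1$.
\end{itemize}
In both cases $\Lambda(m_0)>0$ and $m_0\le M(t_1)$. Since $V$ is bounded, (\ref{coer}) holds with $Z=0$ and $W=V$. Apply Theorem \ref{TA} with
$$
K(t)=\max\big\{m_0,\ M(\min\{t,t_1\})\big\}.
$$
We obtain a solution $u$ of $(L_{K(t)})$ of index at most two, where $t=|\nabla u|_2^2$.

If $t\ge t_1$, then $K(t)=M(t_1)$. Corollary \ref{C1} and (\ref{t1}) then give $t\le C_1\sqrt{M(t_1)}<t_1$, which is absurd. Hence $t<t_1$. If $M(t)<m_0$, then we are in the second case and $u$ solves $(L_{m_0})$. This gives $t>t_1$, which we have just excluded. Therefore $K(t)=M(t)$, and $u$ solves $(P_1)$. \fim

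\subsection{Proof of Theorem \ref{T2}}

$(a)$ Now $\Lambda(m)\ge c_0:=\operatorname{ess\,inf}V>0$ for all $m$, so Corollary \ref{C1} holds with one constant $C_1$ for all $m>0$. Choose $t_1>C_1\sqrt{M(t_1)}$, and apply Theorem \ref{TA} with $Z=0$, $W=V$ and $K(t)=M(\min\{t,t_1\})$. As above, the solution satisfies $|\nabla u|_2^2<t_1$, so it solves $(P_1)$.

$(b)$ The change of variable $x\mapsto\var x$ turns $(P'_\var)$ into $(P_A)$, with $Z(x)=V(\var x)$, $W=0$ and $M$ in place of $K$.

Let $u\in H^1$ be a positive solution of $m(-\Delta u+Zu)=f(u)$ of index at most two, and put $t=\Q(u)$. Define $A>0$ by $f(A)=mA$. Apply Proposition \ref{P2} to $u/A$, with $h(s)=f(As)/f(A)$. It gives $\sqrt t\le C_2A$, where $C_2\ge1$ does not depend on $m$. By $(f_1)$,
\begin{equation}\label{full}
\frac{f(\sqrt t)}{\sqrt t}\le\frac{f(C_2A)}{C_2A}\le C_2^{q-1}m .
\end{equation}
Choose $t_1$ with $C_2^{q-1}M(t_1)<f(\sqrt{t_1})/\sqrt{t_1}$, and apply Theorem \ref{TA} with $K(t)=M(\min\{t,t_1\})$. Since $f(s)/s$ is increasing, (\ref{full}) excludes $\Q(u)\ge t_1$. So $K(\Q(u))=M(\Q(u))$. \fim

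\begin{Remark}\label{R1}
{\rm Let $V\equiv1$ and $f(t)=\lambda(t^+)^p$. The positive $H^1$ solution of $-\Delta U+U=U^p$ is unique up to translation \cite{K}. By scaling, $(P_1)$ is therefore solvable exactly when $M(t)/t^2=c\lambda^{4/(p-1)}$ for some $t>0$. Likewise, $(P'_1)$ is solvable exactly when $M(t)/t^{(p-1)/2}=c'\lambda$ for some $t>0$. Here $c,c'>0$ depend only on $p$. If the growth condition in $(a)$ or $(b)$ fails, then the corresponding quotient has a positive infimum. There is then no solution for small $\lambda$.}
\end{Remark}

\subsection{Proof of Theorem \ref{T3}}

The function $\Lambda$ is concave and nondecreasing, and it takes both signs. So it has exactly one zero $m_*$.

$(a)$ Put $t_\var=|\nabla u_\var|_2^2$ and $m_\var=\var^2M(t_\var/\var)$. By Lemma \ref{L3} and $(M_1)$--$(M_2)$, for each $\eta>0$,
$$
m_*<m_\var\le\eta t_\var^2+C_\eta\var^2 .
$$
Hence $t_\var/\sqrt{m_\var}\to\infty$ and $t_\var\to\infty$. Corollary \ref{C1} now forces $\Lambda(m_\var)\to0$, that is, $m_\var\to m_*$. The same corollary bounds $u_\var$ in $C^1(\R^3)$. Finally,
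$$
m_*t_\var\le\int f(u_\var)u_\var-\int Vu_\var^2\le C|u_\var|_2^2 ,
$$
so $|u_\var|_2\to\infty$.

$(b)$ Suppose that such solutions exist along a sequence $\var\to0$. Put $\lambda=\Lambda(m_\var)>0$ and
$$
w(x)=\lambda^{-1/(p-1)}\,(u_\var/\psi_{m_\var})(x/\sqrt\lambda).
$$
By (\ref{z}),
$$
-\operatorname{div}(a_1\nabla w)+a_2w=a_3w^p .
$$
By $(a)$, the coefficients $a_i(x)$ lie between two positive constants independent of $\var$. By (\ref{gs}), $w$ has index at most two for this equation. The proof of (\ref{stab}) does not differentiate the coefficients, so that estimate holds for $w$.

Take any point as the origin. Estimate (\ref{stab}), on a stable one of the three annuli used before, gives $\inf_{B_{10}}w\le C$. The weak Harnack inequality for supersolutions \cite[Theorem 8.18]{GT} bounds the $L^s(B_{10})$ norm by a multiple of this infimum, for each $s<3$. Since $2(p-1)\le8/3$, the function $w^{p-1}$ is bounded in $L^2(B_{10})$. As $2>3/2$, the De Giorgi--Moser estimates bound $w$ in a H\"older space on $B_1$.

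The proof of Proposition \ref{P2}$(b)$ now applies, with this H\"older bound in place of the $C^1$ bound. It gives $|w|_2\le C$. Therefore
$$
|u_\var|_2^2\le C\lambda^{\frac2{p-1}-\frac32}.
$$
The right side is bounded, because $p\le7/3$ and $\lambda\to0$. This contradicts $(a)$. \fim

\end{document}
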